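\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Square differences over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be an odd prime power, and let $D_q(n)$ be the largest size of a set of polynomials over $\F_q$ of degree less than $n$, no two of which differ by a nonzero square. Naslund conjectured that $D_q(n)=q^{3n/4}$ when $4$ divides $n$. We disprove this for every odd $q$, and show that for every $q\equiv 3\pmod 4$ it fails by a factor exponential in $n$. We also prove that the analogue of Ruzsa's square-root conjecture for squarefree moduli holds if and only if $-1$ is a square, both over $\F_q[T]$ and over every number field that does not have exactly one real embedding.
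\end{abstract}

\maketitle

\section{Sets without square differences}

Let $R$ be a commutative ring. A set $A\subseteq R$ is \emph{square-difference-free} if $a'-a$ is not a square in $R$ whenever $a$ and $a'$ are distinct elements of $A$. If $R$ is finite, then $r(R)$ denotes the largest size of such a set. An element of a product of fields is a square exactly when each of its coordinates is a square, possibly zero.

The first rings to be studied were the rings $\Z/m\Z$ with $m$ squarefree. Ruzsa~\cite{ruzsa} showed that $\{1,\ldots,N\}$ contains a square-difference-free set of size $\gg_m N^{\gamma}$, where
\[
\gamma=\frac12+\frac{\log r(\Z/m\Z)}{2\log m}.
\]
He proved that $r(\Z/m\Z)\leq\sqrt m$ if all prime factors of $m$ are congruent to $1$ modulo $4$, and conjectured the same inequality for every squarefree $m$. This would confine $\gamma$ to at most $3/4$. For work on the conjecture, see Lewko~\cite{lewko}, Gabdullin~\cite{gabdullin}, and Ford and Gabdullin~\cite{ford-gabdullin}. Krachun~\cite{krachun} recently reached the exponent $0.7527\ldots$ in $\Z$ by a different construction, which leaves the conjecture untouched. An upper bound $N^{1-c}$ is given in~\cite{openai}.

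Ruzsa's question makes sense over other global fields. Throughout, $\OO$ is either $\F_q[T]$ or the ring of integers of a number field. The norm of a nonzero ideal $\mm$ is $|\mm|=|\OO/\mm|$, and $\mm$ is \emph{squarefree} if it is a product of one or more distinct prime ideals.

\begin{problem}\label{prob:ruzsa}
For which rings $\OO$ does every squarefree ideal $\mm$ satisfy
\begin{equation}\label{eq:ruzsa}
r(\OO/\mm)\leq|\mm|^{1/2}\,?
\end{equation}
\end{problem}

For odd $q$, let $D_q(n)$ be the largest size of a square-difference-free set of polynomials in $\F_q[T]$ of degree less than $n$. Green~\cite{green} proved that $D_q(n)\ll q^{(1-c)n}$ for some $c=c(q)>0$. Naslund~\cite{naslund} adapted Ruzsa's construction to show that $D_q(n)\geq q^{3n/4}$ when $4$ divides $n$, and conjectured that this is best possible.

\begin{problem}\label{prob:naslund}
Is $D_q(n)=q^{3n/4}$ for all $n$ divisible by $4$?
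\end{problem}

One can also ask only for the exponent.

\begin{problem}\label{prob:exponent}
Is $D_q(n)=q^{(3/4+o(1))n}$ as $n\to\infty$?
\end{problem}

We recall an informal announcement by J.~D.~Jones of a computer-assisted counterexample for $q=3$, with exponent about $16/21$. We have not been able to consult it, and we claim no improvement on that exponent.

We shall show that Problem~\ref{prob:naslund} has a negative answer for every odd $q$ (Theorem~\ref{thm:allq}), and that Problem~\ref{prob:exponent} has a negative answer for every $q\equiv3\pmod4$ (Theorem~\ref{thm:exponent}). We solve Problem~\ref{prob:ruzsa} for all the rings $\F_q[T]$ and for all number fields whose number of real embeddings is not $1$: inequality~\eqref{eq:ruzsa} holds for all squarefree $\mm$ exactly when $-1$ is a square in $\OO$ (Theorems~\ref{thm:poly} and~\ref{thm:number}). This covers every number field of even degree and every Galois number field other than $\Q$. We do not settle Ruzsa's conjecture for $\Z$, nor Problem~\ref{prob:exponent} for $q\equiv1\pmod4$.

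\section{Products of fields in which $-1$ is a square}

The positive half of the answer to Problem~\ref{prob:ruzsa} is not new. It is Ruzsa's theorem in a different ring, and an instance of Lov\'asz's bound~\cite{lovasz}. We include the short proof.

\begin{lemma}\label{lem:upper}
If $R$ is a finite product of finite fields and $-1$ is a square in $R$, then $r(R)\leq|R|^{1/2}$.
\end{lemma}

\begin{proof}
For each factor $F$ of $R$, let $Q=|F|$, and let $I$ and $J$ be the identity matrix and the all-ones matrix indexed by $F$. We construct a real symmetric matrix $W_F$ such that $W_F-J$ is positive semidefinite, $W_F(x,x)\leq\sqrt Q$ for all $x$, and $W_F(x,y)=0$ whenever $x-y$ is not a square.

If $Q$ is even, then every element of $F$ is a square, and we take $W_F=J$. If $Q$ is odd, let $\chi$ be the quadratic character of $F$, with $\chi(0)=0$, and let $X$ be the matrix with entries $\chi(x-y)$. This matrix is symmetric because $\chi(-1)=1$, and it satisfies $XJ=0$ and $X^2=QI-J$. Put
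\[
W_F=\frac{\sqrt Q}{\sqrt Q+1}\left(J+X+\sqrt Q\,I\right).
\]
The entries of $W_F$ are as required. On constant vectors both $W_F$ and $J$ act as multiplication by $Q$. On the orthogonal complement $J$ vanishes and $X$ has eigenvalues $\pm\sqrt Q$. Hence $W_F-J$ is positive semidefinite.

Let $W$ be the tensor product of the matrices $W_F=J+(W_F-J)$. Expanding the product, we see that $W$ is the all-ones matrix plus a positive semidefinite matrix. If $A$ is square-difference-free, then $W(a,a')=0$ for distinct $a,a'\in A$, and so
\[
|A|^2\leq\sum_{a,a'\in A}W(a,a')=\sum_{a\in A}W(a,a)\leq|A|\,|R|^{1/2}.\qedhere
\]
\end{proof}

\section{The ring $F\times F$ with $|F|\equiv 3\pmod 4$}

Let $F$ be a finite field of order $Q\equiv3\pmod4$, with quadratic character $\chi$. Since $\chi(-1)=-1$, the line $\{(x,-x):x\in F\}$ is square-difference-free in $F\times F$, and it has exactly $|F\times F|^{1/2}$ elements. This example is well known; compare Alon~\cite{alon} and Naslund~\cite{naslund}.

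We shall add about $\log_2Q$ points to the line. Square differences then appear, but they all increase a rank function, and they all involve a small exceptional set. The new points come from a transitive subtournament of the Paley tournament. Such subtournaments were used for square differences by Ford and Gabdullin~\cite[Lemma 5.2]{ford-gabdullin}, and together with rank functions by Krachun~\cite{krachun}.

\begin{lemma}\label{lem:local}
Let $s=\lfloor\log_2Q\rfloor$. There are sets $E\subseteq B\subseteq F\times F$ with
\[
|B|=Q+s\quad\text{and}\quad|E|=s+1,
\]
and a function $h:B\to\{0,1,\ldots,s+2\}$, with the following property. If $u,v$ are distinct elements of $B$ and $v-u$ is a square, then $h(u)<h(v)$, and at least one of $u,v$ belongs to $E$.
\end{lemma}

\begin{proof}
Every tournament with at least $2^s$ vertices contains a transitive subtournament with $s+1$ vertices. This follows by induction on $s$, because any vertex has at least $2^{s-1}$ out-neighbors or at least $2^{s-1}$ in-neighbors. Apply it to the tournament on $F$ with an arc from $x$ to $y$ when $\chi(y-x)=1$. We obtain distinct elements $b_0,\ldots,b_s$ such that
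\[
\chi(b_j-b_i)=1\quad\text{if and only if}\quad i<j.
\]
Let
\[
E=\{(0,b_j):0\leq j\leq s\},\qquad B=E\cup\{(x,-x):x\in F,\ x\neq0\},
\]
and define
\[
h(0,b_j)=j+1,\qquad
h(x,-x)=\begin{cases}0&\text{if }\chi(x)=-1,\\ s+2&\text{if }\chi(x)=1.\end{cases}
\]
Suppose that $u\neq v$ and that $v-u$ is a square. There are four cases.
\begin{enumerate}
\item[(i)] If $u=(x,-x)$ and $v=(y,-y)$ both lie outside $E$, then $y-x$ and $x-y$ are both nonzero squares. This is impossible.
\item[(ii)] If $u=(0,b_i)$ and $v=(0,b_j)$, then $\chi(b_j-b_i)=1$, so $i<j$ and $h(u)<h(v)$.
\item[(iii)] If $u\in E$ and $v=(x,-x)\notin E$, then the first coordinate gives $\chi(x)=1$, so $h(v)=s+2>h(u)$.
\item[(iv)] If $u=(x,-x)\notin E$ and $v\in E$, then the first coordinate gives $\chi(-x)=1$, so $h(u)=0<h(v)$.\qedhere
\end{enumerate}
\end{proof}

For example, if $F=\F_3$, then $B$ can be taken to consist of the four points
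\[
(2,1),\quad(0,0),\quad(0,1),\quad(1,2),
\]
listed in order of increasing rank. The middle two form $E$.

\section{A local to global inequality}

Lemma~\ref{lem:local} gains only the factor $1+s/Q$. Nathanson, O'Bryant, Orosz, Ruzsa, and Silva~\cite[Sections 5--7]{noors} accumulate local factors of this kind by the Chinese remainder theorem, over a Chebotarev set of primes with divergent reciprocal sum, until their product outweighs a fixed loss. We use the same scheme, but our loss grows with the number of primes and has to be kept below the gain.

The usual way to remove the square differences from a product of $k$ ranked sets is to fix the sum of the ranks, as in the theory of Sperner capacity~\cite{cfgls}. That costs a factor of order at least $\sqrt k$, which exceeds the gain in Theorems~\ref{thm:poly} and~\ref{thm:number}. The exceptional sets allow us to fix the sum only modulo a small integer.

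\begin{theorem}\label{thm:global}
Let $F_1,\ldots,F_k$ be finite fields of orders $Q_i\equiv3\pmod4$, and let
\[
R=\prod_{i=1}^k(F_i\times F_i).
\]
Put
\[
s_i=\lfloor\log_2Q_i\rfloor,\qquad\mu=\sum_{i=1}^k\frac{s_i+1}{Q_i},\qquad H=2+\max_is_i.
\]
Then
\[
\frac{r(R)}{|R|^{1/2}}\geq\frac1{8\mu H+2}\prod_{i=1}^k\left(1+\frac{s_i}{Q_i}\right).
\]
\end{theorem}

\begin{proof}
Let $B_i$, $E_i$, and $h_i$ be given by Lemma~\ref{lem:local} for the field $F_i$, and let $B=B_1\times\cdots\times B_k$. Then
\[
|B|=\prod_{i=1}^k(Q_i+s_i)=|R|^{1/2}\prod_{i=1}^k\left(1+\frac{s_i}{Q_i}\right).
\]
For $u=(u_1,\ldots,u_k)\in B$, define
\[
h(u)=\sum_{i=1}^kh_i(u_i)\quad\text{and}\quad S(u)=\{i:u_i\in E_i\}.
\]
The mean of $|S(u)|$ over $B$ is $\sum_i(s_i+1)/(Q_i+s_i)\leq\mu$. By Markov's inequality, the set
\[
B'=\{u\in B:|S(u)|\leq2\mu\}
\]
contains at least half of the elements of $B$.

Let $u$ and $v$ be distinct elements of $B'$ such that $v-u$ is a square. If $u_i\neq v_i$, then Lemma~\ref{lem:local} gives
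\[
i\in S(u)\cup S(v)\quad\text{and}\quad1\leq h_i(v_i)-h_i(u_i)\leq H.
\]
The number of such indices $i$ is at least $1$ and at most $4\mu$. Therefore
\begin{equation}\label{eq:jump}
1\leq h(v)-h(u)\leq4\mu H.
\end{equation}
Let $\ell=\lfloor4\mu H\rfloor+1$, and partition $B'$ according to the residue of $h(u)$ modulo $\ell$. By~\eqref{eq:jump}, each part is square-difference-free. The largest part has at least $|B|/(2\ell)\geq|B|/(8\mu H+2)$ elements.
\end{proof}

\section{Squarefree moduli in $\F_q[T]$}

Let $\pi_d$ be the number of monic irreducible polynomials of degree $d$ over $\F_q$. The identity $\sum_{e\mid d}e\pi_e=q^d$ gives
\begin{equation}\label{eq:primes}
q^d-2q^{d/2}\leq d\pi_d\leq q^d.
\end{equation}
For a nonzero polynomial $M$ we write $|M|=q^{\deg M}$.

\begin{theorem}\label{thm:poly}
Inequality~\eqref{eq:ruzsa} holds for all squarefree ideals of $\F_q[T]$ if and only if $q\not\equiv3\pmod4$. If $q\equiv3\pmod4$, then there are infinitely many squarefree polynomials $M$ such that
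\[
r(\F_q[T]/(M))\geq|M|^{1/2}(\deg M)^{1/3}.
\]
\end{theorem}

\begin{proof}
If $q\not\equiv3\pmod4$, then $-1$ is a square in $\F_q$, and Lemma~\ref{lem:upper} applies.

Let $q\equiv3\pmod4$, and let $N$ be a large even integer. Implied constants may depend on $q$. For each odd $d\leq N$, form $\lfloor\pi_d/2\rfloor$ disjoint pairs of monic irreducible polynomials of degree $d$. Let $M$ be the product of all the polynomials in all these pairs. Then $M$ is squarefree, and $\deg M\leq2q^N$ by~\eqref{eq:primes}.

The two members of a pair have isomorphic residue fields of order $q^d\equiv3\pmod4$. By the Chinese remainder theorem, $R=\F_q[T]/(M)$ is a ring of the kind considered in Theorem~\ref{thm:global}. In the notation of that theorem, \eqref{eq:primes} gives
\begin{align*}
\sum_i\frac{s_i}{Q_i}
&=\sum_{\substack{d\leq N\\ d\text{ odd}}}\left\lfloor\frac{\pi_d}2\right\rfloor\frac{\lfloor d\log_2q\rfloor}{q^d}
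=\sum_{\substack{d\leq N\\ d\text{ odd}}}\left(\frac{\log_2q}2+O\left(\frac1d\right)\right)\\
&=\frac{N\log_2q}4+O(\log N)
\end{align*}
and
\[
\sum_i\left(\frac{s_i}{Q_i}\right)^2\ll\sum_{d\geq1}\frac d{q^d}\ll1.
\]
Since $s_i+1\leq2s_i$, we have $\mu=O(N)$. Also $H=O(N)$. Using $\log(1+x)\geq x-x^2$ for $x\geq0$, we obtain
\[
\log\frac{r(R)}{|M|^{1/2}}\geq\frac{\log q^N}{4\log2}-O(\log N).
\]
Because $4\log2<3$, the right side exceeds $\frac13\log(2q^N)$ for all large $N$.
\end{proof}

\section{An application of Chebotarev's theorem}

In a number field we need many pairs of prime ideals with isomorphic residue fields in which $-1$ is not a square.

\begin{lemma}\label{lem:chebotarev}
Let $K$ be a number field in which $-1$ is not a square, and suppose that the number of real embeddings of $K$ is not $1$. There is a set $\mathcal P$ of primes $p\equiv3\pmod4$, of positive natural density among the primes, such that for each $p\in\mathcal P$ at least two prime ideals of $K$ have norm $p$.
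\end{lemma}

\begin{proof}
Let $L\subseteq\C$ be the Galois closure of $K(\sqrt{-1})$ over $\Q$, and put
\[
G=\Gal(L/\Q),\qquad G_0=\Gal(L/\Q(\sqrt{-1})).
\]
The group $G$ acts transitively on the embeddings of $K$ into $L$. So does $G_0$, because $[K(\sqrt{-1}):\Q(\sqrt{-1})]=[K:\Q]$. By Burnside's lemma, the mean number of fixed points is $1$ on $G$ and on $G_0$. Hence it is also $1$ on $G\setminus G_0$.

Complex conjugation belongs to $G\setminus G_0$, and its fixed points are the real embeddings. Thus the number of fixed points is not identically $1$ on $G\setminus G_0$, and so some $\sigma\in G\setminus G_0$ has at least two fixed points.

Let $\mathcal P$ be the set of primes unramified in $L$ whose Frobenius class contains $\sigma$. By the Chebotarev density theorem, $\mathcal P$ has positive natural density. Each $p\in\mathcal P$ is inert in $\Q(\sqrt{-1})$, so $p\equiv3\pmod4$. The number of prime ideals of $K$ of norm $p$ equals the number of fixed points of $\sigma$.
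\end{proof}

\begin{theorem}\label{thm:number}
Let $\OO$ be the ring of integers of a number field $K$ whose number of real embeddings is not $1$. Inequality~\eqref{eq:ruzsa} holds for all squarefree ideals of $\OO$ if and only if $-1$ is a square in $K$. If $-1$ is not a square in $K$, then for some $\rho=\rho(K)>0$ there are infinitely many squarefree ideals $\mm$ such that
\[
r(\OO/\mm)\geq|\mm|^{1/2}(\log|\mm|)^{\rho}.
\]
\end{theorem}

\begin{proof}
If $-1$ is a square in $K$, then it is a square in $\OO$, and Lemma~\ref{lem:upper} applies. Otherwise, let $\mathcal P$ be the set in Lemma~\ref{lem:chebotarev}, and let $\rho$ be its density. For each $p\in\mathcal P$ with $p\leq x$, choose two prime ideals of norm $p$, and let $\mm$ be the product of all the chosen ideals. Then
\[
\OO/\mm\cong\prod_{\substack{p\in\mathcal P\\ p\leq x}}(\F_p\times\F_p),
\]
and $\log|\mm|=O(x)$ by Chebyshev's estimate. Partial summation gives
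\[
\sum_{\substack{p\in\mathcal P\\ p\leq x}}\log\left(1+\frac{\lfloor\log_2p\rfloor}p\right)=\left(\frac{\rho}{\log2}+o(1)\right)\log x.
\]
In Theorem~\ref{thm:global} both $\mu$ and $H$ are $O(\log x)$, and so
\[
\frac{r(\OO/\mm)}{|\mm|^{1/2}}\geq x^{\rho/\log2-o(1)}.
\]
Since $\log2<1$, this exceeds $(\log|\mm|)^{\rho}$ for all large $x$.
\end{proof}

\section{Exponents greater than $3/4$}

A single ideal that violates~\eqref{eq:ruzsa} changes the exponent. The next lemma is Ruzsa's digit construction~\cite{ruzsa}, written for the ring $\OO$. The norm of a nonzero element means the norm of the ideal it generates.

\begin{lemma}\label{lem:digits}
Let $\mm$ be a squarefree ideal with $r(\OO/\mm)\geq|\mm|^{1/2+2\delta}$, where $\delta>0$. Let $Y\geq1$, and let $X$ be a finite subset of $\OO$ whose nonzero differences all have norm at most $Y$. Then $X$ contains a square-difference-free set of size at least
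\[
|\mm|^{-1/2}\,Y^{\delta-1/4}\,|X|.
\]
\end{lemma}

\begin{proof}
Note that $\delta\leq1/4$. Let $e$ be the least positive integer with $|\mm|^{2e}>Y$, so that $|\mm|^e\leq|\mm|Y^{1/2}$. Choose $\varpi\in\OO$ with $v_{\pp}(\varpi)=1$ for every prime ideal $\pp$ dividing $\mm$. Let $U$ be a set of representatives for $\OO/\mm$, and let $U_0\subseteq U$ represent a square-difference-free set of size $r(\OO/\mm)$. Every class modulo $\mm^{2e}$ has a unique representative
\[
x=\sum_{j=0}^{2e-1}x_j\varpi^j,\qquad x_j\in U.
\]
Let $C$ be the set of classes for which $x_j\in U_0$ for all even $j$. The density of $C$ in $\OO/\mm^{2e}$ is
\begin{equation}\label{eq:density}
\left(\frac{|U_0|}{|\mm|}\right)^e\geq|\mm|^{-e(1/2-2\delta)}\geq|\mm|^{-1/2}Y^{\delta-1/4}.
\end{equation}

Suppose that $x$ and $y$ represent distinct classes in $C$ and that $y-x\equiv z^2\pmod{\mm^{2e}}$. If $j$ is the least index with $x_j\neq y_j$, then
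\[
z^2\equiv(y_j-x_j)\varpi^j\pmod{\mm^{j+1}}.
\]
Some prime ideal $\pp$ dividing $\mm$ does not contain $y_j-x_j$. For this prime $2v_{\pp}(z)=j$, so $j$ is even and $x_j,y_j\in U_0$. For every $\pp$ dividing $\mm$, the element $z/\varpi^{j/2}$ is integral at $\pp$, and its square is congruent to $y_j-x_j$ modulo $\pp$. Thus $y_j-x_j$ is a square modulo $\mm$, contrary to the choice of $U_0$. Hence $C$ is square-difference-free, as are its translates.

Since $|\mm|^{2e}>Y$, the elements of $X$ are distinct modulo $\mm^{2e}$. Those that lie in a given translate of $C$ therefore form a square-difference-free subset of $\OO$. The lemma follows from~\eqref{eq:density} by averaging over all translates.
\end{proof}

\begin{theorem}\label{thm:exponent}
For every prime power $q\equiv3\pmod4$ there is a number $\delta_q>0$ such that
\[
D_q(n)\gg_qq^{(3/4+\delta_q)n}.
\]
If $q$ is sufficiently large, then one can take $\delta_q=1/(3q)$.
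\end{theorem}

\begin{proof}
Theorem~\ref{thm:poly} provides a squarefree ideal that violates~\eqref{eq:ruzsa}. Apply Lemma~\ref{lem:digits} to this ideal, with $X$ the set of all polynomials of degree less than $n$ and with $Y=q^n$.

For large $q$ we use the modulus $M=T^{q-1}-1$ instead. Its linear factors form $(q-1)/2$ pairs. With $s=\lfloor\log_2q\rfloor$, Theorem~\ref{thm:global} gives
\[
\frac{r(\F_q[T]/(M))}{|M|^{1/2}}\geq\frac{(1+s/q)^{(q-1)/2}}{4(s+1)(s+2)+2}=q^{1/(2\log2)-o(1)}
\]
as $q\to\infty$. For large $q$ this is greater than $q^{2/3}$, and hence greater than $|M|^{2/(3q)}$. Lemma~\ref{lem:digits} now applies with $\delta=1/(3q)$.
\end{proof}

\begin{theorem}\label{thm:boxes}
Let $K$ satisfy the hypotheses of Lemma~\ref{lem:chebotarev}, and let $\omega_1,\ldots,\omega_d$ be an integral basis of $K$. There are constants $c,\delta>0$ such that, for every positive integer $N$, the box
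\[
X=\{a_1\omega_1+\cdots+a_d\omega_d:a_1,\ldots,a_d\in\{1,\ldots,N\}\}
\]
contains a square-difference-free set of size at least $c|X|^{3/4+\delta}$.
\end{theorem}

\begin{proof}
The norm is the absolute value of a form of degree $d$ in the coordinates, so the nonzero differences of $X$ have norm $O(N^d)=O(|X|)$. Apply Lemma~\ref{lem:digits} to an ideal that violates~\eqref{eq:ruzsa}, which exists by Theorem~\ref{thm:number}.
\end{proof}

\section{An intersecting family}

It remains to answer Problem~\ref{prob:naslund} for $q\equiv1\pmod4$. Here no modulus violates~\eqref{eq:ruzsa}, so Lemma~\ref{lem:digits} is of no use. The digit construction forces a square difference to be divisible by one fixed polynomial of large degree. We shall instead let this polynomial depend on the pair of elements. The required sets are Hamming balls, which can be larger than subcubes of the same diameter; see Ahlswede and Khachatrian~\cite{ahlswede-khachatrian}. The argument works for all odd $q$.

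\begin{theorem}\label{thm:allq}
For every odd prime power $q$ there is a number $c_q>0$ such that
\[
D_q(n)\geq q^{3n/4}\exp\left(\frac{c_q\sqrt n}{\log n}\right)
\]
for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Let $n$ be large, and let $d$ be the least even integer with $q^d\geq4n$. Put
\[
w=q^{d/2},\qquad t=\left\lceil\frac n{2d}\right\rceil,\qquad j=\left\lfloor\frac t{6w}\right\rfloor.
\]
Then $2\sqrt n\leq w\leq2q\sqrt n$ and $d=O(\log n)$, and so
\begin{equation}\label{eq:j}
j\gg_q\frac{\sqrt n}{\log n}.
\end{equation}
By~\eqref{eq:primes},
\[
t+2j\leq2t\leq\frac{2n}d\leq\frac{q^d}{2d}\leq\pi_d.
\]
We may therefore choose distinct monic irreducible polynomials $P_1,\ldots,P_{t+2j}$ of degree $d$.

The field $F_i=\F_q[T]/(P_i)$ has order $w^2$, and every element of its subfield of order $w$ is a square in $F_i$. Multiplying this subfield by a nonsquare, we obtain an additive subgroup $L_i$ of index $w$ in $F_i$ whose only square is $0$.

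Let $R=F_1\times\cdots\times F_{t+2j}$, and let $B$ be the set of all $x\in R$ such that $x_i\in L_i$ for exactly $t+j$ indices $i$. Since $\binom{t+2j}j\geq(t/j)^j$ and $t/(jw)\geq6$, we have
\[
\frac{|B|}{|R|}=\binom{t+2j}jw^{-t-j}\left(1-\frac1w\right)^j\geq w^{-t}\left(\frac t{2jw}\right)^j\geq3^jw^{-t}.
\]
Moreover, $w^t\leq w^{n/(2d)+1}=q^{n/4}w$. For $z\in R$, let $A_z$ be the set of polynomials of degree less than $n$ whose image in $R$ lies in $z+B$. Averaging over $z$, we find a set $A=A_z$ with
\begin{equation}\label{eq:size}
|A|\geq q^n\frac{|B|}{|R|}\geq\frac{3^j}w\,q^{3n/4}.
\end{equation}

Let $f,g\in A$, and suppose that $f-g=y^2$ with $y\in\F_q[T]$. Two subsets of $\{1,\ldots,t+2j\}$ of size $t+j$ have at least $t$ elements in common. Hence the image of $f-g$ in $F_i$ lies in $L_i$ for at least $t$ indices $i$. This image is a square, so it is $0$, and $P_i$ divides $y$ for each of these indices. If $y\neq0$, then $\deg y^2\geq2td\geq n$, which is impossible. Thus $f=g$, and $A$ is square-difference-free. The theorem follows from~\eqref{eq:j}, \eqref{eq:size}, and the bound $w\leq2q\sqrt n$.
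\end{proof}

\end{document}
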